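\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bH}{\mathbb{H}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\operatorname{id}}

\title[Optimal H\"older bounds for densities of states]{The Dyson equation for positive maps and optimal H\"older bounds for densities of states}
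\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a $C^\ast$-probability space, the Dyson equation assigns a density of states to each selfadjoint offset and each positive linear map. For $2$-positive maps, Mai proved that this measure is H\"older continuous in the L\'evy distance, with exponent $1/3$ in the offset and $1/5$ in the map. We show, for all positive maps, that the optimal exponents are $1/2$ and $1/3$. For the offset we also find the optimal constant, which is $1$. If the state is tracial and the maps are symmetric, then the optimal exponents are $1$ and $1/2$, the optimal constants are $1$ and $2$, and the bound holds even in the $\infty$-Wasserstein distance.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Since the work of Voiculescu \cite{Voi1991,Voi1995} and Shlyakhtenko \cite{Shl1996}, free probability has been a standard tool for computing the limiting eigenvalue distribution of Gaussian random matrices with a block or band structure. The limits are distributions of operator-valued semicircular elements; see \cite{MS2017}. For example, take selfadjoint $b_0,\dots,b_n\in M_m(\C)$ and independent normalized GUE matrices $X_1^N,\dots,X_n^N$. As $N\to\infty$, the eigenvalue distribution of $b_0\otimes\1_N+\sum_j b_j\otimes X_j^N$ tends to a measure whose Cauchy transform at $z$ is the normalized trace of a solution $w$ of
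$$w^{-1}=z\1-b_0-\sum_{j=1}^n b_jwb_j.$$
The limit thus depends only on the mean $b_0$ and on the covariance map $w\mapsto\sum_jb_jwb_j$. This paper determines how sensitive it is to these two data.

We work in the general framework of Mai \cite{Mai}, which extends that of \cite{AjEK2019,AEK2020}. Let $(B,\phi)$ be a $C^\ast$-probability space, that is, a unital $C^\ast$-algebra with a state. Write $B_\sa$ for its selfadjoint part, $\P(B)$ for the set of positive linear maps $B\to B$, and $\bH^\pm(B)$ for the set of those $b\in B$ for which $\pm\Im(b)$ is positive and invertible. For $\eta\in\P(B)$, the \emph{Dyson equation}
\begin{equation}\label{eq:Dyson}
bG_\eta(b)=\1+\eta(G_\eta(b))G_\eta(b),\qquad b\in\bH^+(B),
\end{equation}
has exactly one solution $G_\eta:\bH^+(B)\to\bH^-(B)$. The \emph{density of states} of a \emph{data pair} $\rho=(b_0,\eta)\in B_\sa\times\P(B)$ is the probability measure $\mu_\rho$ on $\R$ determined by
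\begin{equation}\label{eq:dos}
\int_\R\frac{d\mu_\rho(s)}{z-s}=\phi\big(G_\eta(z\1-b_0)\big),\qquad z\in\C^+.
\end{equation}

Let $L$ be the L\'evy distance. For linear maps on $B$, the symbol $\|\cdot\|$ always means the ordinary operator norm. The main theorem of \cite{Mai} says that, for \emph{$2$-positive} maps $\eta,\eta_0,\eta_1$,
\begin{equation}\label{eq:Mai}
\begin{aligned}
L(\mu_{(b_{0,1},\eta)},\mu_{(b_{0,0},\eta)})&\le 3\pi^{-1/3}\,\|b_{0,1}-b_{0,0}\|^{1/3},\\
L(\mu_{(b_0,\eta_1)},\mu_{(b_0,\eta_0)})&\le 5(4\pi)^{-2/5}\,\|\eta_1-\eta_0\|^{1/5}.
\end{aligned}
\end{equation}
Banna and Mai \cite[Theorem 3.5]{BM2021} had earlier obtained the second bound for centered operator-valued semicircular elements. For flat symmetric maps on a tracial von Neumann algebra, \cite[Proposition 2.3]{AEK2020} gives local H\"older continuity of the density itself, with an unspecified exponent. We know of no previous improvement of \eqref{eq:Mai} in its own generality.

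Our first main result removes the hypothesis of $2$-positivity and improves both exponents and both constants.

\begin{theorem}\label{thm:Levy}
Let $(B,\phi)$ be a $C^\ast$-probability space.
\begin{enumerate}
\item For all $\eta\in\P(B)$ and $b_{0,0},b_{0,1}\in B_\sa$,
$$L(\mu_{(b_{0,1},\eta)},\mu_{(b_{0,0},\eta)})\le\|b_{0,1}-b_{0,0}\|^{1/2}.$$
\item For all $b_0\in B_\sa$ and $\eta_0,\eta_1\in\P(B)$,
$$L(\mu_{(b_0,\eta_1)},\mu_{(b_0,\eta_0)})\le 4^{1/3}\,\|\eta_1-\eta_0\|^{1/3}.$$
\end{enumerate}
\end{theorem}

The data pairs that come from Hermitian random matrices have more structure: the state is tracial, and the covariance map is \emph{symmetric}, meaning that
$$\phi(x\,\eta(y))=\phi(\eta(x)\,y)\qquad\text{for all $x,y\in B$}.$$
This is the setting of \cite{AjEK2019,AEK2020}. Here a much stronger estimate holds. It is expressed in the $\infty$-Wasserstein distance $W_\infty$, the uniform distance between quantile functions. This distance dominates $L$, all the Wasserstein distances $W_p$, and the Hausdorff distance between the supports.

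\begin{theorem}\label{thm:quantile}
Let $\phi$ be a tracial state on $B$, and let $\rho_j=(b_{0,j},\eta_j)\in B_\sa\times\P(B)$, $j=0,1$, be data pairs with $\eta_0$ and $\eta_1$ symmetric. Then
$$L(\mu_{\rho_1},\mu_{\rho_0})\le W_\infty(\mu_{\rho_1},\mu_{\rho_0})\le\|b_{0,1}-b_{0,0}\|+2\,\|\eta_1-\eta_0\|^{1/2}.$$
\end{theorem}

Neither flatness nor $2$-positivity is assumed. For $\eta_0=0$ and equal offsets, the resulting bound on the support of $\mu_{\rho_1}$ is known from \cite[Proposition 2.1]{AEK2020}.

Our third result shows that none of the four exponents can be improved, even for completely positive maps on finite-dimensional algebras.

\begin{theorem}\label{thm:sharp}
The following hold, with completely positive maps in each case.
\begin{enumerate}
\item On $B=\C^2$, equality occurs in Theorem \ref{thm:Levy} (i) for every value of $\|b_{0,1}-b_{0,0}\|$ in $(0,1]$.
\item On $B=M_2(\C)\oplus\C$, there are data pairs $(b_0,\eta_0)$, $(b_0,\eta_1)$ with $0<\|\eta_1-\eta_0\|\to0$ and
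$$L(\mu_{(b_0,\eta_1)},\mu_{(b_0,\eta_0)})\ge\big(2^{1/3}-o(1)\big)\|\eta_1-\eta_0\|^{1/3}.$$
\item On $B=\C$, equality occurs in the bound for $W_\infty$ in Theorem \ref{thm:quantile} for all values of the two norms. For the same data pairs, $L/W_\infty\to1$ as the norms tend to $0$.
\end{enumerate}
\end{theorem}

The one quantity we do not determine is the best constant in Theorem \ref{thm:Levy} (ii). It lies between $2^{1/3}$ and $4^{1/3}$.

The three upper bounds have different proofs. For Theorem \ref{thm:Levy} (i), we cannot in general realize $(b_0,\eta)$ by a semicircular element, because $\eta$ need not be completely positive. But only two offsets are compared at a time, and both densities of states are encoded in one Pick function of two variables. A representation theorem of Agler, Tully-Doyle and Young \cite{ATY2016} turns them into spectral measures of two nearby operators, to which the $\sin\theta$ theorem of Davis and Kahan \cite{DK1970} applies.

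For Theorem \ref{thm:Levy} (ii), we keep the linear interpolation and the differential inequality of \cite{Mai}. We derive the latter from the Schwarz lemma, which needs no matrix amplifications. The better exponent comes from replacing Poisson smoothing by a test function that is constant outside a short interval.

For Theorem \ref{thm:quantile}, we write the smoothed distribution function in terms of an explicit functional of $G_\eta$. We then switch off both covariance maps along a coupled flow, which is driven by the real part of one solution and the imaginary part of the other.

Section \ref{sec:prelim} fixes notation and proves the smoothing inequality. Section \ref{sec:Dyson} extends the required estimates for $G_\eta$, including the Burgers equation of \cite{Mai}, to all positive maps. Theorems \ref{thm:Levy}, \ref{thm:quantile} and \ref{thm:sharp} are proved in Sections \ref{sec:Levy}, \ref{sec:quantile} and \ref{sec:sharp}, respectively.

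\section{Preliminaries}\label{sec:prelim}

\subsection{The Dyson equation}

Let $B_+$ be the cone of positive elements of $B$. Positive maps are bounded and preserve $B_\sa$. Every $b\in\bH^\pm(B)$ has its spectrum in the half-plane $\C^\pm$ and is, in particular, invertible. The following result is due to Helton, Rashidi Far and Speicher \cite{HRFS2007}; for this formulation and for holomorphy, see \cite[Theorems 3.1 and 3.2]{Mai}.

\begin{theorem}\label{thm:HRFS}
For $\eta\in\P(B)$ and $b\in\bH^+(B)$, the equation $w^{-1}=b-\eta(w)$ has a unique solution $w=G_\eta(b)$ in $\bH^-(B)$. The function $G_\eta$ is Fr\'echet holomorphic, and $\|G_\eta(b)\|\le1/\gamma$ whenever $\Im(b)\ge\gamma\1$ with $\gamma>0$.
\end{theorem}

We denote the Fr\'echet derivative of $G_\eta$ by $DG_\eta$.

\subsection{Cauchy transforms and Pick functions}

For a Borel probability measure $\mu\in\Prob(\R)$, put $\G_\mu(z):=\int(z-s)^{-1}d\mu(s)$ and $\F_\mu(x):=\mu((-\infty,x])$. We abbreviate $\G_\rho:=\G_{\mu_\rho}$ and $\F_\rho:=\F_{\mu_\rho}$. By a classical theorem of Nevanlinna, a holomorphic function $\G:\C^+\to\C^-$ is the Cauchy transform of a (unique) probability measure if and only if $iy\G(iy)\to1$ as $y\to\infty$. This justifies \eqref{eq:dos}.

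We also need the analogue in two variables. It rests on Agler's decomposition on the bidisc \cite{Agler1990} and combines Theorems 1.5 and 1.6 in the arXiv version of \cite{ATY2016}.

\begin{theorem}[Agler, Tully-Doyle, Young]\label{thm:ATY}
Let $H:\C^+\times\C^+\to\C$ be holomorphic, with $\Im H\ge0$ and $\liminf_{y\to\infty}y|H(iy,iy)|<\infty$. Then there are a Hilbert space $\mathcal H$, a possibly unbounded selfadjoint operator $A$ on $\mathcal H$, an operator $0\le Y\le1$, and $v\in\mathcal H$ such that
$$H(z_1,z_2)=\big\langle(A-z_1Y-z_2(1-Y))^{-1}v,v\big\rangle\qquad\text{for all $z_1,z_2\in\C^+$}.$$
\end{theorem}

\subsection{L\'evy and Wasserstein distance}

For $\mu,\nu\in\Prob(\R)$, we have
\begin{align*}
L(\mu,\nu)&=\inf\{\epsilon>0\mid\forall x:\ \F_\mu(x-\epsilon)-\epsilon\le\F_\nu(x)\le\F_\mu(x+\epsilon)+\epsilon\},\\
W_\infty(\mu,\nu)&=\inf\{\epsilon>0\mid\forall x:\ \F_\mu(x-\epsilon)\le\F_\nu(x)\le\F_\mu(x+\epsilon)\}.
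\end{align*}
Clearly $L\le W_\infty$. The next theorem takes the place of the smoothing inequality \cite[Theorem 2.4]{Mai}. Recovering a distribution function from contour integrals of the Cauchy transform is a classical idea; see \cite{Pleijel1963,GT2003}. The contour and weight used here are chosen so that there is no additive smoothing error.

\begin{theorem}\label{thm:smoothing}
Let $\mu,\nu,\sigma\in\Prob(\R)$ and $\delta\ge0$ satisfy
\begin{equation}\label{eq:hyp}
|\G_\nu(z)-\G_\mu(z)|\le-\delta\,\frac{\Im(\G_\sigma(z))}{\Im(z)^2}\qquad\text{for all $z\in\C^+$}.
\end{equation}
Then
\begin{equation}\label{eq:smoothing}
\F_\mu(x)\le\F_\nu(x+\epsilon)+\frac{4\delta}{\epsilon^2}\qquad\text{for all $x\in\R$ and $\epsilon>0$}.
\end{equation}
In particular, $L(\mu,\nu)\le(4\delta)^{1/3}$.
\end{theorem}

\begin{proof}
Push the three measures forward under the affine map that sends $x$ to $-1$ and $x+\epsilon$ to $1$. This replaces $\delta$ by $4\delta/\epsilon^2$ in \eqref{eq:hyp}. It therefore suffices to prove $\F_\mu(-1)-\F_\nu(1)\le\delta$.

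The odd polynomial $p(z):=(15z-10z^3+3z^5)/8$ increases from $-1$ to $1$ on $[-1,1]$. Let $f:=p$ on $[-1,1]$ and $f:=\sgn$ on the rest of $\R$. Then $\int f\,d\mu\le1-2\F_\mu(-1)$ and $\int f\,d\nu\ge1-2\F_\nu(1)$. So it is enough to show that
\begin{equation}\label{eq:goal}
\int f\,d(\nu-\mu)\le2\delta.
\end{equation}

\emph{Step 1: the weight.} On the unit circle, put $w(z):=p(z)-\sgn(\Re z)$. We have $1-p(z)=(1-z)^3(8+9z+3z^2)/8$. For $0<\theta<\pi/2$ and $c:=\cos\theta$, this gives
$$\frac{|w(e^{i\theta})|^2}{\sin^6\theta}=\frac{106+198c+96c^2}{8(1+c)^3}=\frac{12}{1+c}+\frac{3}{4(1+c)^2}+\frac{1}{2(1+c)^3}.$$
Call the right hand side $r(c)^2$, with $r(c)>0$. The function $r$ is the Euclidean norm of a vector of nonnegative convex functions, so it is convex on $[0,1]$. Put
$$\kappa:=r(0)=\tfrac12\sqrt{53},\qquad\kappa':=r(0)-r(1)=\kappa-\tfrac52>0.$$
Then $r(c)\le\kappa-\kappa'c\le\kappa-\kappa'c^2$. Since $|w(-\bar z)|=|w(z)|$, we obtain
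\begin{equation}\label{eq:weight}
|w(e^{i\theta})|\le(\kappa-\kappa'\cos^2\theta)\sin^3\theta\qquad\text{for $\theta\in(0,\pi)\setminus\{\pi/2\}$}.
\end{equation}

\emph{Step 2: an integral formula for $f$.} Let $s\in\R\setminus\{0,\pm1\}$. Cauchy's formula on the right and left halves of the unit disc yields
$$\frac1{2\pi i}\oint_{|z|=1}\frac{\sgn(\Re z)}{z-s}\,dz=\sgn(s)1_{\{|s|<1\}}+\frac1{\pi i}\int_{-i}^{i}\frac{dz}{z-s}.$$
The last term equals $-\frac2\pi\arctan(1/s)$. Using $\arctan(s)+\arctan(1/s)=\frac\pi2\sgn(s)$, we get
$$\frac1{2\pi i}\oint_{|z|=1}\frac{w(z)}{z-s}\,dz=f(s)-\frac2\pi\arctan(s).$$
Let $\Gamma$ be the upper unit semicircle, run from $1$ to $-1$. As $w(\bar z)=\overline{w(z)}$, the last identity can be written as
\begin{equation}\label{eq:f}
f(s)=\frac1\pi\Im\int_\Gamma\frac{w(z)}{z-s}\,dz-\frac2\pi\int_1^\infty\Re\Big(\frac1{iu-s}\Big)du.
\end{equation}
By \eqref{eq:weight} and $|z-s|\ge\Im(z)$, the first integrand is bounded uniformly in $s$. The second integrand has constant sign, and its integral is $-\arctan(s)$. Hence \eqref{eq:f} extends by continuity to all $s\in\R$, and Fubini's theorem applies when we integrate it against $\nu-\mu$.

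\emph{Step 3: the estimate.} The right hand side of \eqref{eq:hyp} equals $\frac{\delta}{\Im(z)}\int|z-s|^{-2}d\sigma(s)$. From \eqref{eq:f} and \eqref{eq:weight} we thus obtain
$$\int f\,d(\nu-\mu)\le\delta\int_\R\big(I(s)+J(s)\big)\,d\sigma(s),$$
where
$$I(s):=\frac1\pi\int_0^\pi\frac{(\kappa-\kappa'\cos^2\theta)\sin^2\theta}{1-2s\cos\theta+s^2}\,d\theta,\qquad J(s):=\frac2\pi\int_1^\infty\frac{du}{u(u^2+s^2)}\le\frac1\pi.$$
The Chebyshev polynomials $U_n(\cos\theta)$ of the second kind are orthonormal for $\frac2\pi\sin^2\theta\,d\theta$. They satisfy $c^2=(U_0(c)+U_2(c))/4$ and, for $|s|<1$, $(1-2sc+s^2)^{-1}=\sum_nU_n(c)s^n$. Therefore
$$I(s)=\frac\kappa2-\frac{\kappa'}8(1+s^2)\le\frac\kappa2-\frac{\kappa'}8\qquad\text{for $|s|<1$}.$$
The upper bound extends to $|s|=1$ by Fatou's lemma, and to $|s|>1$ because $I(s)=s^{-2}I(1/s)$. Altogether,
$$I(s)+J(s)\le\frac{3\sqrt{53}+5}{16}+\frac1\pi<1.68+0.32=2.$$
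This proves \eqref{eq:goal}, and hence \eqref{eq:smoothing}.

The hypothesis is symmetric in $\mu$ and $\nu$, so \eqref{eq:smoothing} also holds with their roles exchanged. Letting $\epsilon\searrow(4\delta)^{1/3}$ gives the bound on $L$.
\end{proof}

\section{Solutions of the Dyson equation for positive maps}\label{sec:Dyson}

\subsection{A bound for the derivative}

The following estimate was proved for $2$-positive maps in \cite[Lemma 3.8]{Mai}, by means of $2\times2$ matrices. It holds with the same constant for all positive maps.

\begin{lemma}\label{lem:Schwarz}
Let $\eta\in\P(B)$, $\gamma>0$, and $\Im(b)\ge\gamma\1$. Then
$$\big|\phi\big((DG_\eta)(b)h\big)\big|\le-\Im\big(\phi(G_\eta(b))\big)\,\frac{\|h\|}{\gamma}\qquad\text{for all $h\in B$}.$$
\end{lemma}

\begin{proof}
We may assume $\|h\|=\gamma$. With $y:=\Im(b)$, the element $k:=y^{-1/2}hy^{-1/2}$ is then a contraction. For $|\zeta|<1$, put
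$$b(\zeta):=\Re(b)+i\,y^{1/2}(\1+\zeta k)(\1-\zeta k)^{-1}y^{1/2}.$$
If $\|x\|<1$, then the real part of $(\1+x)(\1-x)^{-1}$ is $(\1-x^\ast)^{-1}(\1-x^\ast x)(\1-x)^{-1}$, which is positive and invertible. Hence $b(\zeta)\in\bH^+(B)$. Moreover, $b(0)=b$ and $b'(0)=2ih$. The function $g(\zeta):=\phi(G_\eta(b(\zeta)))$ maps the unit disc holomorphically into $\C^-$. The Schwarz lemma gives $|g'(0)|\le-2\Im(g(0))$, which is the claim.
\end{proof}

\subsection{The Burgers equation}

Next we extend the Burgers equation of \cite[Theorem 1.3]{Mai} to positive maps. We use the local subordination identity of \cite[Proposition 4.2]{Mai}, together with ordinary Cauchy estimates.

\begin{proposition}\label{prop:Burgers}
For every $\gamma>0$ there is a constant $C_\gamma$ with the following property. Let $\eta,\eta'\in\P(B)$, let $\Im(b),\Im(b')\ge\gamma\1$, and put $d:=\|b'-b\|+\|\eta'-\eta\|$. Then
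\begin{gather}
\|G_{\eta'}(b')-G_\eta(b)\|\le C_\gamma d,\label{eq:Lip}\\
\big\|G_{\eta'}(b')-G_\eta(b)-(DG_\eta)(b)\big(b'-b-(\eta'-\eta)(G_\eta(b))\big)\big\|\le C_\gamma d^2.\label{eq:Taylor}
\end{gather}
Consequently, for every $C^1$-path $[0,1]\ni t\mapsto(\eta_t,u_t)\in\P(B)\times\bH^+(B)$, the function $G_t:=G_{\eta_t}(u_t)$ is Lipschitz and differentiable, with
\begin{equation}\label{eq:Burgers}
\dot G_t=(DG_{\eta_t})(u_t)\big(\dot u_t-\dot\eta_t(G_t)\big).
\end{equation}
\end{proposition}

\begin{proof}
On the ball of radius $\gamma/2$ around $b$, we have $\|G_\eta\|\le2/\gamma$. The Cauchy estimates give $\|(DG_\eta)(b)\|\le4/\gamma^2$ and
\begin{equation}\label{eq:Cauchy}
\|G_\eta(b+h)-G_\eta(b)-(DG_\eta)(b)h\|\le\frac{16}{\gamma^3}\|h\|^2\qquad\text{for $\|h\|\le\gamma/4$}.
\end{equation}
Put $w:=G_{\eta'}(b')$ and $h:=b'-b-(\eta'-\eta)(w)$, so that $\|h\|\le(1+1/\gamma)d$.

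Suppose first that $(1+1/\gamma)d\le\gamma/4$. Then $b+h\in\bH^+(B)$ and
$$w^{-1}=b'-\eta'(w)=b+h-\eta(w).$$
By uniqueness, $w=G_\eta(b+h)$, and \eqref{eq:Lip} follows from \eqref{eq:Cauchy}. By \eqref{eq:Lip}, replacing $w$ by $G_\eta(b)$ in the definition of $h$ changes $h$ by at most $C_\gamma d^2$. So \eqref{eq:Cauchy} also gives \eqref{eq:Taylor}, after enlarging $C_\gamma$.

For larger $d$, both bounds are trivial, because their left hand sides are at most a constant depending on $\gamma$ times $1+d$. The statement about paths follows directly from \eqref{eq:Lip} and \eqref{eq:Taylor}.
\end{proof}

\section{H\"older continuity in the L\'evy distance}\label{sec:Levy}

\subsection{Varying the offset}

We first reduce the problem to a perturbation of operators on a Hilbert space.

\begin{proposition}\label{prop:realization}
Let $\eta\in\P(B)$ and $b_{0,0},b_{0,1}\in B_\sa$. There are selfadjoint operators $A_0$ and $A_1=A_0+W$ on a Hilbert space, with $W$ bounded and $\|W\|\le\|b_{0,1}-b_{0,0}\|$, and a unit vector $v$, such that $\mu_{(b_{0,j},\eta)}$ is the spectral measure of $A_j$ in $v$ for $j=0,1$.
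\end{proposition}

\begin{proof}
We may assume that $\beta:=\|b_{0,1}-b_{0,0}\|>0$. Define $m:=(b_{0,0}+b_{0,1})/2$, and define $e\in B_\sa$ by $\beta(2e-\1)=b_{0,1}-b_{0,0}$. Then $0\le e\le\1$, and so
$$H(z_1,z_2):=-\phi\big(G_\eta(z_1e+z_2(\1-e)-m)\big)$$
is well defined and holomorphic on $\C^+\times\C^+$. It satisfies $\Im H>0$ and $|H(iy,iy)|\le1/y$. Take $A$, $Y$ and $v$ from Theorem \ref{thm:ATY}. Evaluating $H$ at $(z-s,z+s)$, with $z\in\C^+$ and $s\in\R$, gives
$$\phi\big(G_\eta(z\1-m-s(2e-\1))\big)=\big\langle(z-A-s(2Y-1))^{-1}v,v\big\rangle.$$
For $s=-\beta/2$ and $s=\beta/2$, the left hand side is the Cauchy transform of $\mu_{(b_{0,0},\eta)}$ and $\mu_{(b_{0,1},\eta)}$, respectively. Thus $A_0:=A-\frac\beta2(2Y-1)$ and $W:=\beta(2Y-1)$ have the required properties. Comparing total masses gives $\|v\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Levy} (i)]
Put $\beta:=\|b_{0,1}-b_{0,0}\|$ and $\rho_j:=(b_{0,j},\eta)$. We show that
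\begin{equation}\label{eq:offset}
\F_{\rho_0}(x)\le\F_{\rho_1}(x+\epsilon)+\frac\beta\epsilon\qquad\text{for all $x\in\R$ and $\epsilon>0$}.
\end{equation}
The same then holds with $\rho_0$ and $\rho_1$ exchanged, and letting $\epsilon\searrow\beta^{1/2}$ proves the assertion.

Take $A_0$, $A_1$, $W$ and $v$ from Proposition \ref{prop:realization}. After a translation, we may assume $x=0$. Let $P:=1_{(-\infty,0]}(A_0)$ and $Q:=1_{(\epsilon,\infty)}(A_1)$. The $\sin\theta$ theorem \cite{DK1970} states that $\|PQ\|\le\beta/\epsilon$. As our operators may be unbounded, we recall the standard argument. Let $\xi$ and $\xi'$ be unit vectors in the ranges of $1_{[-R,0]}(A_0)$ and $1_{(\epsilon,R]}(A_1)$ for some $R$. The function $g(t):=\langle e^{tA_0}\xi,e^{-tA_1}\xi'\rangle$ tends to $0$ as $t\to\infty$, and
$$|g'(t)|=|\langle We^{tA_0}\xi,e^{-tA_1}\xi'\rangle|\le\beta e^{-t\epsilon}\qquad\text{for $t\ge0$}.$$
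Hence $|\langle\xi,\xi'\rangle|=|g(0)|\le\beta/\epsilon$, and we let $R\to\infty$.

Now put $S:=\|Pv\|^2+\|Qv\|^2=\langle Pv+Qv,v\rangle$. Then
$$S^2\le\|Pv+Qv\|^2\le S+2\|PQ\|\,\|Pv\|\,\|Qv\|\le(1+\beta/\epsilon)\,S.$$
Since $S=\F_{\rho_0}(0)+1-\F_{\rho_1}(\epsilon)$, this is \eqref{eq:offset}.
\end{proof}

\subsection{Varying the covariance map}

\begin{proof}[Proof of Theorem \ref{thm:Levy} (ii)]
Put $\delta:=\|\eta_1-\eta_0\|$. As in \cite{Mai}, consider $\eta_t:=(1-t)\eta_0+t\eta_1\in\P(B)$ and $\G_t:=\G_{(b_0,\eta_t)}$ for $t\in[0,1]$. Fix $z\in\C^+$ and let $b:=z\1-b_0$. By \eqref{eq:Burgers},
$$\dot\G_t(z)=-\phi\Big((DG_{\eta_t})(b)\big((\eta_1-\eta_0)(G_{\eta_t}(b))\big)\Big).$$
Lemma \ref{lem:Schwarz} and the bound $\|G_{\eta_t}(b)\|\le1/\Im(z)$ give
\begin{equation}\label{eq:diffineq}
|\dot\G_t(z)|\le-\delta\,\frac{\Im(\G_t(z))}{\Im(z)^2}.
\end{equation}
The function $\G:=\int_0^1\G_t\,dt$ maps $\C^+$ holomorphically into $\C^-$. Since $|y\G_t(iy)|\le1$, dominated convergence shows that $iy\G(iy)\to1$. So $\G=\G_\sigma$ for some $\sigma\in\Prob(\R)$. Integrating \eqref{eq:diffineq} over $t$, we see that $\mu_{(b_0,\eta_0)}$, $\mu_{(b_0,\eta_1)}$ and $\sigma$ satisfy \eqref{eq:hyp}. Theorem \ref{thm:smoothing} concludes the proof.
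\end{proof}

\section{Symmetric maps and the $\infty$-Wasserstein distance}\label{sec:quantile}

In this section $\phi$ is tracial, and $\P^\phi(B)$ denotes the convex cone of symmetric positive maps.

\subsection{A formula for the distribution function}

For $w\in\bH^+(B)$, define $\log w$ by holomorphic functional calculus with the principal branch. Differentiating the Cauchy integral and using the trace property shows that
\begin{equation}\label{eq:log}
\frac d{dt}\phi(\log w_t)=\phi(w_t^{-1}\dot w_t)
\end{equation}
along every differentiable path in $\bH^+(B)$. For $\eta\in\P^\phi(B)$ and $b\in\bH^+(B)$, we put
$$N_\eta(b):=\Im\Big(\phi\big(\log(b-\eta(G))\big)+\tfrac12\phi\big(G\,\eta(G)\big)\Big),\qquad\text{where $G:=G_\eta(b)$}.$$
Expressions of this kind are known to give the logarithmic potential of the density of states. See \cite{Kargin2026}, where the Dyson action is used for matrix semicircular elements, and \cite{CBG2025} for scalar free convolutions. We prove the properties we need.

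\begin{lemma}\label{lem:N}
\leavevmode
\begin{enumerate}
\item Let $t\mapsto(\eta_t,u_t)\in\P^\phi(B)\times\bH^+(B)$ be a $C^1$-path, and write $G_{\eta_t}(u_t)=X_t-iV_t$ with $X_t\in B_\sa$ and $V_t\in B_+$. Then
\begin{equation}\label{eq:Ndot}
\frac d{dt}N_{\eta_t}(u_t)=\phi\big(X_t\Im(\dot u_t)\big)-\phi\big(V_t\Re(\dot u_t)\big)+\phi\big(X_t\,\dot\eta_t(V_t)\big).
\end{equation}
In particular, $N_\eta(b+k)\le N_\eta(b)$ for all $k\in B_+$.
\item If $\rho=(b_0,\eta)\in B_\sa\times\P^\phi(B)$ and $x\in\R$ is not an atom of $\mu_\rho$, then
$$\lim_{y\searrow0}N_\eta\big((x+iy)\1-b_0\big)=\pi\big(1-\F_\rho(x)\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Proposition \ref{prop:Burgers}, $G=G_{\eta_t}(u_t)$ is differentiable in $t$, and $(u-\eta(G))^{-1}=G$. By \eqref{eq:log} and symmetry, the expression whose imaginary part defines $N$ has the derivative
$$\phi\big(G(\dot u-\dot\eta(G)-\eta(\dot G))\big)+\phi\big(G\,\eta(\dot G)\big)+\tfrac12\phi\big(G\,\dot\eta(G)\big)=\phi(G\dot u)-\tfrac12\phi\big(G\,\dot\eta(G)\big).$$
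The map $\dot\eta$ is symmetric and preserves $B_\sa$. Taking imaginary parts therefore gives \eqref{eq:Ndot}. The monotonicity follows from $\phi(Vk)\ge0$.

(ii) We claim that
$$N_\eta(z\1-b_0)=\int_\R\arg(z-s)\,d\mu_\rho(s)\qquad\text{for $z=x+iy\in\C^+$}.$$
By (i), both sides have the partial derivatives $\Im(\G_\rho(z))$ in $x$ and $\Re(\G_\rho(z))$ in $y$. Both tend to $\pi/2$ for $z=iy$ and $y\to\infty$, since then $G\to0$ and $iy\1-b_0-\eta(G)=iy(\1+O(1/y))$. This proves the claim. Now let $y\searrow0$ and use dominated convergence.
\end{proof}

\subsection{The case of vanishing covariance}

For $\eta=0$ we have $N_0(b)=\Im(\phi(\log b))$. The next lemma says that a shift of the real part compensates for a change of the imaginary part, up to an error controlled by the trace norm.

\begin{lemma}\label{lem:free}
Let $a\in B_\sa$ and $\alpha>0$, and let $y_0,y_1\in B_+$ be invertible. Then
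$$N_0(a+\alpha\1+iy_1)-N_0(a+iy_0)\le\frac1\alpha\,\phi(|y_1-y_0|).$$
\end{lemma}

\begin{proof}
Let $M$ be the von Neumann algebra generated by $B$ in the GNS representation of $\phi$. The state $\phi$ induces a faithful normal trace on $M$, and we identify elements of $B$ with their images. For selfadjoint $x\in M$, put $\ind(x):=\phi(1_{(-\infty,0)}(x))$. We have
\begin{equation}\label{eq:ind}
\ind(x)=\min\{\phi(\1-e)\mid e\in M\text{ a projection with }exe\ge0\}.
\end{equation}
Indeed, $exe\ge0$ implies $e\wedge1_{(-\infty,0)}(x)=0$, and hence $\ind(x)\le\phi(\1-e)$; equality holds for $e=1_{[0,\infty)}(x)$. Formula \eqref{eq:ind} has two familiar consequences:
\begin{equation}\label{eq:inertia}
\ind(x+x')\le\ind(x)+\ind(x'),\qquad\ind(g^\ast xg)=\ind(x)\quad\text{for invertible $g\in M$}.
\end{equation}
For the first, use $\phi(\1-e\wedge e')\le\phi(\1-e)+\phi(\1-e')$. For the second, note that the range projection of $g^{-1}e$ is equivalent to $e$.

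Let $y\in B_+$ be invertible. Along the path $w_t:=y^{-t/2}(a+iy)y^{-t/2}$, the derivative \eqref{eq:log} equals the real number $-\phi(\log y)$. Hence $N_0(a+iy)=N_0(y^{-1/2}ay^{-1/2}+i\1)$. For $\lambda\in\R$, we have $\arg(\lambda+i)=\int_\R1_{\{\lambda+s<0\}}(1+s^2)^{-1}ds$. The spectral theorem and the second part of \eqref{eq:inertia} now give
$$N_0(a+iy)=\int_\R\ind(a+sy)\,\frac{ds}{1+s^2}.$$
By the first part of \eqref{eq:inertia}, the difference in the statement is therefore at most
$$\int_\R\ind\big(\alpha\1+s(y_1-y_0)\big)\,\frac{ds}{1+s^2}=\phi\Big(\arctan\frac{|y_1-y_0|}{\alpha}\Big)\le\frac1\alpha\,\phi(|y_1-y_0|).\qedhere$$
\end{proof}

\subsection{A comparison principle}

For the scalar Dyson evolution, a comparison principle for distribution functions was established by Bertucci, Debbah, Lasry and Lions \cite{BDLL2021}. Here we compare two different operator-valued equations. The proof is inspired by the doubling of variables for Hamilton--Jacobi equations, but it reduces to a single ordinary differential equation.

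\begin{proposition}\label{prop:comparison}
Let $\eta_0,\eta_1\in\P^\phi(B)$ and $\alpha:=\|\eta_1-\eta_0\|^{1/2}$. Then
$$N_{\eta_1}\big(a+(2\alpha+iy)\1\big)\le N_{\eta_0}(a+iy\1)\qquad\text{for all $a\in B_\sa$ and $y>0$}.$$
\end{proposition}

\begin{proof}
We may assume $\alpha>0$. For $(t,p,q)\in[0,1]\times B_\sa\times B_+$, define
\begin{align*}
u_0&:=a-\eta_0(p)+i\big(y\1+\eta_0(q)\big),\\
u_1&:=a-\eta_0(p)+(2-t)\alpha\1+i\big(y\1+\eta_1(q)\big),
\end{align*}
and write $G_{(1-t)\eta_j}(u_j)=X_j-iV_j$ with $X_j\in B_\sa$ and $V_j\in B_+$. Consider the initial value problem
\begin{equation}\label{eq:flow}
\dot p=X_0,\qquad\dot q=V_1,\qquad p(0)=q(0)=0.
\end{equation}
Since $\Im(u_j)\ge y\1$, its right hand side is bounded and, by \eqref{eq:Lip}, globally Lipschitz on $[0,1]\times B_\sa\times B_+$. It takes values in the closed convex cone $B_\sa\times B_+$. The Picard iterates therefore stay in this cone and converge to a $C^1$-solution on all of $[0,1]$.

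Along this solution, put $n_j(t):=N_{(1-t)\eta_j}(u_j(t))$. Formula \eqref{eq:Ndot} gives
\begin{align*}
\dot n_0&=\phi(X_0\,\eta_0(V_1))+\phi(V_0\,\eta_0(X_0))-\phi(X_0\,\eta_0(V_0)),\\
\dot n_1&=\phi(X_1\,\eta_1(V_1))+\phi\big(V_1(\eta_0(X_0)+\alpha\1)\big)-\phi(X_1\,\eta_1(V_1)).
\end{align*}
As $\eta_0$ is symmetric and $\phi$ is tracial, everything cancels in the difference except for one term:
$$\dot n_1-\dot n_0=\alpha\,\phi(V_1)=\alpha\,\phi(\dot q).$$
Writing $\bar q:=q(1)\in B_+$, we conclude that
\begin{equation}\label{eq:conserved}
n_1(0)-n_0(0)=n_1(1)-n_0(1)-\alpha\,\phi(\bar q).
\end{equation}

At $t=1$ both covariance maps vanish, and $u_1-u_0=\alpha\1+ih$ with $h:=(\eta_1-\eta_0)(\bar q)$. Lemma \ref{lem:free} yields $n_1(1)-n_0(1)\le\phi(|h|)/\alpha$. For every selfadjoint contraction $k\in B$, symmetry and $\bar q\ge0$ give
$$\phi(hk)=\phi\big(\bar q\,(\eta_1-\eta_0)(k)\big)\le\alpha^2\phi(\bar q).$$
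Taking $k=h(|h|+\epsilon\1)^{-1}$ and $\epsilon\searrow0$, we get $\phi(|h|)\le\alpha^2\phi(\bar q)$. So the right hand side of \eqref{eq:conserved} is at most $0$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quantile}]
Put $\beta:=\|b_{0,1}-b_{0,0}\|$, $\alpha:=\|\eta_1-\eta_0\|^{1/2}$ and $r:=\beta+2\alpha$. Note that $\beta\1-b_{0,1}\ge-b_{0,0}$. For $x\in\R$ and $y>0$, the monotonicity in Lemma \ref{lem:N} (i) and Proposition \ref{prop:comparison} give
\begin{align*}
N_{\eta_1}\big((x+r+iy)\1-b_{0,1}\big)&\le N_{\eta_1}\big((x+2\alpha+iy)\1-b_{0,0}\big)\\
&\le N_{\eta_0}\big((x+iy)\1-b_{0,0}\big).
\end{align*}
Let $y\searrow0$. By Lemma \ref{lem:N} (ii), $\F_{\rho_0}(x)\le\F_{\rho_1}(x+r)$ for all but countably many $x$, and by right continuity for all $x$. Exchanging $\rho_0$ and $\rho_1$ gives $W_\infty(\mu_{\rho_1},\mu_{\rho_0})\le r$.
\end{proof}

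\section{Optimality of the bounds}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (i)]
Let $\beta\in(0,1]$ and $s:=(\beta-\beta^2)/4$. On $B=\C^2$, take
$$\phi(x_1,x_2):=x_1,\qquad\eta(x_1,x_2):=(sx_2,0),\qquad b_\pm:=\pm\tfrac\beta2(1,-1).$$
Then $\|b_+-b_-\|=\beta$. Solving \eqref{eq:Dyson} for the second coordinate and then for the first, we find
$$\G_{(b_\pm,\eta)}(z)=\Big(z\mp\frac\beta2-\frac s{z\pm\beta/2}\Big)^{-1}=\frac{z\pm\beta/2}{z^2-\beta/4}.$$
So $\mu_{(b_\pm,\eta)}$ has mass $(1\mp\sqrt\beta)/2$ at $-\sqrt\beta/2$ and the remaining mass at $\sqrt\beta/2$. The two distribution functions differ by $\sqrt\beta$ on an interval of length $\sqrt\beta$ on which both are constant. Hence their L\'evy distance is $\sqrt\beta$.
\end{proof}

\begin{remark}
Neither hypothesis of Theorem \ref{thm:quantile} can be dropped. In the example just given the state is tracial, yet $L=\sqrt\beta>\beta$ for $\beta<1$. The same two measures also arise on $M_2(\C)$, from the symmetric map $\eta=0$, the state $x\mapsto x_{11}$, and the offsets $\left[\begin{smallmatrix}\pm\beta/2&\sqrt s\\\sqrt s&\mp\beta/2\end{smallmatrix}\right]$.
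\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (ii)]
On $B=M_2(\C)\oplus\C$, take $\phi(x\oplus t):=x_{11}$. For small $a>0$, put $k:=a^{5/4}$, $l:=2a^{7/4}$ and
$$b_0:=\begin{bmatrix}0&a\\a&0\end{bmatrix}\oplus0,\qquad\eta_\pm(x\oplus t):=t\begin{bmatrix}k^2&\pm kl\\\pm kl&l^2\end{bmatrix}\oplus0.$$
Both maps are completely positive, and $\|\eta_+-\eta_-\|=2kl=4a^3$. The second component of $G_{\eta_\pm}(z\1-b_0)$ is $1/z$. Inverting a $2\times2$ matrix then shows that $\mu_\pm:=\mu_{(b_0,\eta_\pm)}$ has the Cauchy transform
$$\G_{\mu_\pm}(z)=\frac{z^2-l^2}{z^3-(a^2+k^2+l^2)z\mp2akl}.$$
In particular, $\mu_-$ is the reflection of $\mu_+$ at the origin, and $\mu_+$ has mean $0$. Moreover,
$$a\,\G_{\mu_+}(a\zeta)=\frac{\zeta^2-4a^{3/2}}{\zeta^3-(1+a^{1/2}+4a^{3/2})\zeta-4a}.$$
As $a\to0$, the denominator has three simple real roots
$$\zeta_1\to-1,\qquad\zeta_2=-4a(1+o(1)),\qquad\zeta_3\to1,$$
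whose sum is $0$. The residues at these roots are the masses $m_j:=\mu_+(\{a\zeta_j\})$. They satisfy $m_1,m_3\to1/2$ and $m_2=O(a^{3/2})$. Substituting $\zeta_1=-\zeta_2-\zeta_3$ into $\sum_jm_j\zeta_j=0$, we obtain
$$m_1-m_3=-\frac{(m_1-m_2)\zeta_2}{\zeta_3}=2a(1+o(1)).$$
Now $\F_{\mu_+}(a\zeta_1)=m_1$, whereas $\F_{\mu_-}(x)\le m_2+m_3$ for all $x<-a\zeta_1$. Therefore
$$L(\mu_+,\mu_-)\ge\min\{2a|\zeta_1|,\ m_1-m_2-m_3\}=2a(1+o(1)).$$
Since $2a=2^{1/3}\|\eta_+-\eta_-\|^{1/3}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (iii)]
Let $\beta,\delta\ge0$ with $r:=\beta+2\sqrt\delta>0$, and take $\rho_0:=(0,0)$ and $\rho_1:=(\beta,\delta\id)$ on $B=\C$. Then $\mu_{\rho_0}$ is the point mass at $0$. The measure $\mu_{\rho_1}$ is the semicircle law with center $\beta$ and radius $2\sqrt\delta$, which is a point mass if $\delta=0$. Hence $W_\infty(\mu_{\rho_1},\mu_{\rho_0})=r$.

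For fixed $\lambda\in(0,1)$, the mass that $\mu_{\rho_1}$ gives to $(\lambda r,\infty)$ is bounded below by some $m_\lambda>0$ that does not depend on $\beta$ and $\delta$. If $r<m_\lambda$, then $\F_{\rho_0}(0)=1>\F_{\rho_1}(\lambda r)+\lambda r$, and so $L(\mu_{\rho_1},\mu_{\rho_0})\ge\lambda r$. As $\lambda$ was arbitrary, $L/W_\infty\to1$ as $r\to0$.
\end{proof}

\end{document}
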